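\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm I}
\newcommand{\Ent}{\mathrm H}
\newcommand{\LIC}{\mathrm{LIC}}
\newcommand{\Thr}{\mathsf{Thr}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\cL}{\mathcal L}

\title{The Communication Complexity of Threshold Functions\\ on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the information that pairs of cuts in a network carry about the
inputs between them, summed over all distance scales. This settles two
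questions on whether randomness helps with counting.
\begin{enumerate}
\item Each vertex of a connected $n$-vertex graph $G$ holds a bit, and the
vertices must decide whether at least $t\le (n+1)/2$ of the bits are ones. We
show that the randomized and the deterministic communication complexity are
both $\Theta(n+\rad_1(G)+\dots+\rad_t(G))$, where $\rad_k(G)$ is the
$k$-center radius of $G$. The constants are absolute, and interaction is
unrestricted. In particular, majority costs $\Theta(n\log n)$ bits on a path
or a ring, where two-party reductions give only $\Omega(n\log\log n)$.
\item Every probabilistic one-tape Turing machine for majority takes
$\Omega(n\log n)$ expected time, even on uniformly random inputs. This is
tight. In contrast, Freivalds showed that such machines can test two counts
for equality in time $O(n\log\log n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

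In the point-to-point model of communication, processors sit at the vertices
of a known graph and pay for every bit sent along an edge. Tiwari~\cite{Tiw87}
studied deterministic protocols on particular topologies. Chattopadhyay,
Radhakrishnan and Rudra~\cite{CRR14} and Chattopadhyay and Rudra~\cite{CR15}
began the study of how randomized complexity depends on an arbitrary topology,
and determined it up to polylogarithmic factors for element distinctness, set
disjointness and several composed functions. For counting problems, a
logarithmic factor is all that separates the trivial upper and lower bounds.
We consider two such problems.

\paragraph{Thresholds on networks.}
Every vertex $v$ holds a bit $x_v$, and a designated root must output
$\Thr_t(x)$, which is $1$ exactly when $\sum_v x_v\ge t$. These are the
non-constant monotone symmetric functions, and they include majority. Adding
the bits along a spanning tree costs $O(n\log n)$ bits, and $\Omega(n)$ bits
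are needed. Where does the answer lie for a given graph, and can randomness
lower it?

For zero-error computation on trees, each edge can be analyzed as a two-party
problem, and Kowshik and Kumar~\cite{KK12} found the optimal rates in this
way. With bounded error, this approach loses an exponential factor on each
edge. The two-party problem across a cut is to compare two $O(\log n)$-bit
numbers, which takes $\Theta(\log\log n)$ bits~\cite{Nis93,Vio15}. To our
knowledge, the randomized complexity of majority was therefore open even on
the path, between $\Omega(n\log\log n)$ and $O(n\log n)$.

Stronger bounds are known when the communication pattern is restricted.
Braverman, Garg and Woodruff~\cite{BGW20} proved that a one-pass streaming
algorithm for the majority of random bits needs $\Omega(\log n)$ bits of
memory. Braverman, Garg, Li, Wang, Woodruff and Zhang~\cite{BGLWWZ24} proved
an $\Omega((\log n)/k)$ bound for $k$ passes. These results, the closest to
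ours, concern protocols that sweep a path in one direction, with players who
keep nothing but their inputs between sweeps. Related bounds hold for
non-interactive aggregation of Gaussian sources on a tree~\cite{YGK17} and for
one-pass mean estimation~\cite{WWD26}. Jayaram and Woodruff~\cite{JW19} showed
that randomized rounding makes approximate aggregation cheap on every edge of
a network of small diameter.

\paragraph{Majority on one tape.}
A one-tape Turing machine computes majority in time $O(n\log n)$ by dragging a
binary counter along its input. A deterministic machine with running time
$o(n\log n)$ recognizes a regular language~\cite{Har68,Kob85}, so this is
optimal. That argument fails for probabilistic machines: Freivalds~\cite{Fre77}
showed that they can test two counts for equality in time $O(n\log\log n)$, by
counting modulo a random small prime. This leaves the question of whether they
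can also decide which of two interleaved counts is larger in time
$o(n\log n)$. The usual crossing sequence argument looks at one cut at a time,
so it meets the same $\log\log n$ obstacle.

\subsection{Our Contributions}

Both lower bounds come from one information measure. Arrange the vertices in
layers according to their distance from the root. Let $B_a$ be the
communication between layers $a-1$ and $a$, and let $X_{[a,b)}$ be the inputs
in layers $a,\dots,b-1$. The \emph{layered information cost} of a
deterministic protocol on random inputs is
\[
\LIC:=\sum_{i\ge1}\sum_{a\ge1}\LIC_{i,a},\qquad
\LIC_{i,a}:=\I\bigl(B_a,B_{a+3^i}\,;\,X_{[a+3^{i-1},\,a+2\cdot3^{i-1})}\bigr).
\]
Each term measures what the two ends of a slab of $3^i$ layers reveal about
its middle third. A cut appears at every scale $i$, but it is charged only
twice in total.

\begin{lemma}\label{lem:lic}
If the inputs of the vertices are independent, then
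$\LIC\le 2\sum_{a\ge1}\Ent(B_a)$.
\end{lemma}

The proof adapts the chain rule bounds on streaming information cost
in~\cite{BGW20} and \cite[Lemma~1.1]{BGLWWZ24}. It makes no assumption on the
order or the direction of the messages.

\subsubsection{Thresholds on Networks}

Let $\Det_t(G)$ and $\Rand_t(G)$ be the deterministic and the public-coin
complexity of $\Thr_t$ on $G$, the latter with error $1/3$. Let $\rad_k(G)$ be
the least $r$ such that $k$ balls of radius $r$ cover $G$, and put
\[
\Lambda_t(G):=n+\sum_{k=1}^{t}\rad_k(G).
\]
Complementing the inputs and the output exchanges $t$ with $n+1-t$, so it
suffices to consider $t\le(n+1)/2$.

\begin{theorem}[Thresholds on Every Network]\label{thm:main}
There are absolute constants $c,C>0$ such that, for every connected graph $G$
on $n\ge2$ vertices, every root, and every integer $1\le t\le(n+1)/2$,
\[
c\,\Lambda_t(G)\le\Rand_t(G)\le\Det_t(G)\le C\,\Lambda_t(G).
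\]
\end{theorem}

Thus randomness saves at most a constant factor for any monotone symmetric
function on any network. The complexity is $\Theta(n\log(t+1))$ on paths and
rings, and $\Theta(n)$ on square grids. On $q$ paths of equal length joined at
one end, it is $\Theta(n\log(2+t/q))$.

\subsubsection{Paths and One-Tape Machines}

On the path, the uniform distribution is already hard. Say that a randomized
procedure \emph{solves majority} if it errs with probability at most $1/3$ on
every input, or with probability at most $1/20$ on a uniformly random input.

\begin{theorem}[Majority on a Path]\label{thm:path}
Every protocol that solves majority on the $n$-vertex path sends
$\Omega(n\log n)$ bits in expectation on a uniformly random input.
\end{theorem}

\begin{theorem}[Majority on One Tape]\label{thm:tm}
Every probabilistic one-tape Turing machine that solves majority takes
$\Omega(n\log n)$ steps in expectation on a uniformly random input of length
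$n$.
\end{theorem}

\subsection{Technical Overview}

\paragraph{The path.}
View the inputs as random signs with sum $S$. The output of a protocol for
majority is correlated with $S$. Cut the path into blocks of length $L$. The
output depends on a block only through the transcripts at its two ends. We may
therefore replace the sum over the middle third of each block by its
conditional expectation given those transcripts. These conditional
expectations are orthogonal, however interactive the protocol is. By Bessel's
inequality their average variance is $\Omega(L)$, so an average block reveals
$\Omega(1)$ bits about its middle third. Each of the $\Omega(\log n)$ scales
then contributes $\Omega(n)$ to $\LIC$. The variance of the conditional
expectation of a sum is also the measure of progress in~\cite{BGW20,BGLWWZ24}.

\paragraph{General networks.}
Three difficulties arise. First, a layer may contain many vertices, and we
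must identify the parts of it that have to be paid for separately. We show
that, apart from $O(n)$, a constant fraction of $\Lambda_t(G)$ comes from
ranges of scales at which $G$ looks one-dimensional. In each such range we
find many shortest paths towards the root, no two of which are connected
inside a thin slab.

Second, the uniform distribution can be easy. If a path with
$n/\sqrt{\log n}$ vertices hangs from a clique, then majority has complexity
$\Theta(n\sqrt{\log n})$, but on uniform inputs the path can be ignored. We
give groups of vertices the same random bit, so that each of our paths
contributes to the variance in proportion to the communication that it should
force.

Third, paths from different ranges may be nested in one another's
neighborhoods, and no single range need carry a constant fraction of the
variance. We treat all ranges together by following a random coin through
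finer and finer regions. The fraction of a region's variance that is explained
by its boundary is a bounded submartingale. With constant probability it stays
away from zero and has small drift at almost all scales, and then the
boundaries reveal information about the middle thirds.

\paragraph{The protocol.}
We build a spanning tree from separated sets at doubly exponential scales, and
add the bits in depth-first order until some partial sum reaches $t$. Visiting
larger subtrees first keeps the cost low on inputs with many more than $t$
ones.

\subsection{Future Directions}

Theorem~\ref{thm:main} assumes that every vertex holds an input. If only some
do, randomness can help, as when two cliques of input holders are joined by a
very long path of relays. We do not know a tight formula for that setting, or
for symmetric functions that are not monotone.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and notation.
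Section~\ref{sec:prop} proves Lemma~\ref{lem:lic} and the orthogonality
relations. Section~\ref{sec:path} treats paths and Turing machines. The lower
and upper bounds of Theorem~\ref{thm:main} are in Sections~\ref{sec:lower}
and~\ref{sec:upper}. Appendix~\ref{app} proves the elementary statements of
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Logarithms and entropies are in base $2$, and $\|Z\|=(\E Z^2)^{1/2}$. The
graph $G$ has vertex set $V$, distance $d$ and root $o$, and
$\dep(v)=d(o,v)$. For $U\subseteq V$, let $\partial U$ be the set of edges
with exactly one endpoint in $U$. A \emph{slab of height $h$} is a set
$\{v:a\le\dep(v)<a+h\}$ with $a\in\mathbb Z$. Its \emph{components} are those
of the subgraph that it induces. We write outputs as $f\in\{-1,1\}$, with $1$
for acceptance.

\paragraph{Protocols.}
We use the model of~\cite{CRR14,CR15}. A protocol may depend on $G$ and runs
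for finitely many rounds. In each round, every vertex decides on which
incident edges to send a bit, what to send, and on which edges to expect a
bit. These decisions depend on its input, the public randomness and what it
has received. A bit must be sent exactly when it is expected, so silence
cannot be used as a signal. At the end the root announces the output. The cost
is the maximum over inputs of the expected number of bits sent.

Our information inequalities need only the standard cut-and-paste property.

\begin{definition}\label{def:label}
A \emph{labeling} assigns to every input a label $\Pi_e$ for each edge $e$ and
an output $f$, subject to the following condition. Suppose that inputs $x,x'$
have the same labels on $\partial U$, and let $x''$ agree with $x$ on $U$ and
with $x'$ elsewhere. Then $x''$ has the labels of $x$ on edges that touch $U$,
and the labels of $x'$ on edges that touch $V\setminus U$. Its output is that
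of $x$ if $o\in U$, and that of $x'$ otherwise.
\end{definition}

For a labeling, $B_a$ is the tuple of labels on
$\partial\{v:\dep(v)\ge a\}$. We prove Lemma~\ref{lem:lic} for all labelings.

\begin{fact}\label{fact:protocol}
For a deterministic protocol, let $\Pi_e$ record the round, direction and
value of every bit sent on $e$. This is a labeling. For every $U$, the bits
that cross $\partial U$ form a prefix-free encoding of the labels on
$\partial U$. In particular, under any input distribution, $\sum_a\Ent(B_a)$
is at most the expected number of bits sent.
\end{fact}

\paragraph{Coins.}
Our hard inputs consist of finitely many \emph{coins}. A coin $\sigma$ has a
location in $V$, a weight $w_\sigma>0$, and an independent uniform sign
$\xi_\sigma\in\{-1,1\}$. The input of a vertex consists of the signs of the
coins located there. Write $\xi_U$ for the signs located in $U$, and
\[
S_U=\sum_{\sigma\text{ in }U}w_\sigma\xi_\sigma,\qquad
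W_U=\sum_{\sigma\text{ in }U}w_\sigma^2,\qquad S=S_V,\qquad W=W_V.
\]
Throughout, $\alpha=1/16$. A function $f$ of the signs is \emph{correlated} if
$\E[fS]\ge\alpha\sqrt W$.

\begin{fact}\label{fact:corr}
Let $f_\omega$ be a $\{-1,1\}$-valued function of the signs that depends on
independent randomness $\omega$. Suppose that $f_\omega S<0$ with probability
at most $1/3$ for every value of the signs, or with probability at most $1/20$
overall. Then $f_\omega$ is correlated with probability at least $1/16$ over
$\omega$.
\end{fact}

\paragraph{Information theory.}
Besides the chain rule, we use two standard inequalities.

\begin{fact}\label{fact:info}
Let $Z$ be a discrete random variable.
\begin{enumerate}
\item[(a)] If $X_1,\dots,X_m$ are independent, then
$\sum_k\I(Z;X_k)\le\I(Z;X_1,\dots,X_m)\le\Ent(Z)$.
\item[(b)] For every $U$, we have $\|\E[S_U\mid Z]\|^2\le2W_U\,\I(Z;\xi_U)$.
\end{enumerate}
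\end{fact}

\paragraph{Scales.}
A set of vertices is \emph{$r$-separated} if its pairwise distances exceed
$r$. Let $P(r)$ be the largest size of such a set. Every vertex is within
distance $r$ of a largest $r$-separated set. Put $\rho=\lceil 8n/t\rceil$, so
that $8n\le t\rho\le9n$. For $j\ge0$, define
\[
R_j=\rho\,2^{2^j},\qquad
p_j=\begin{cases}P(R_j)&\text{if }P(R_j)\ge2,\\0&\text{otherwise,}\end{cases}
\qquad a_j=R_jp_j,\qquad \Phi=\sum_{j\ge0}2^ja_j .
\]
Informally, $a_j$ is the total length of $G$ when viewed at resolution $R_j$,
and $2^j$ is the number of dyadic scales between $R_j$ and $R_{j+1}$.

\begin{lemma}\label{lem:scales}
We have $a_j\le8n$ for all $j$, and $n+\Phi=\Theta(\Lambda_t(G))$.
\end{lemma}

\section{Properties of the Layered Information Cost}\label{sec:prop}

Fix a labeling, and let the inputs of the vertices be independent. For
$U\subseteq V$, let $X_U$ be the inputs in $U$. Let $\Pi(U)$ consist of the
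labels on $\partial U$, together with $f$ if $o\in U$. In particular,
$\Pi(V)=f$.

\subsection{Conditional Independence and Orthogonality}

The first claim is the usual rectangle property. Its counterpart for
multi-pass streams is \cite[Claim~3.1]{BGLWWZ24}.

\begin{claim}\label{cl:markov}
Given $\Pi(U)$, the inputs $X_U$ and $X_{V\setminus U}$ are independent. The
pair $(\Pi(U),X_{V\setminus U})$ determines $f$ and the labels of all edges
that touch $V\setminus U$. The pair $(\Pi(U),X_U)$ determines the labels of
all edges that touch $U$.
\end{claim}

\begin{proof}
By Definition~\ref{def:label}, the inputs with given labels on $\partial U$
form a product set. On this set, the labels touching either side depend only
on the inputs of that side, and $f$ depends only on the side containing $o$.
If $o\in U$, fixing $f$ therefore leaves a product set. A product distribution
conditioned on a product set is a product distribution.
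\end{proof}

Call a random variable \emph{external to $U$} if it is a function of
$(\Pi(U),X_{V\setminus U})$. Examples are $f$, and $\Pi(U')$ for any $U'$ that
contains $U$ or is disjoint from $U$. By Claim~\ref{cl:markov}, if $Z$ is a
function of $X_U$ and $F$ is external to $U$, then
\begin{equation}\label{eq:ext}
\E[ZF]=\E\bigl[\E[Z\mid\Pi(U)]\cdot F\bigr].
\end{equation}
For inputs given by coins, define $Y_U=\E[S_U\mid\Pi(U)]$. Note that
$\|Y_U\|^2\le W_U$.

\begin{lemma}\label{lem:orth}
\begin{enumerate}
\item[(a)] If $U,U'$ are disjoint, $A\subseteq U$ and $A'\subseteq U'$, then
$\E[S_A\mid\Pi(U)]$ and $\E[S_{A'}\mid\Pi(U')]$ are orthogonal.
\item[(b)] If $U^1,\dots,U^m$ partition $U$, then
\[
\sum_k\|Y_{U^k}\|^2-\|Y_U\|^2=\Bigl\|\sum_kY_{U^k}-Y_U\Bigr\|^2 .
\]
We call this nonnegative quantity the \emph{loss} of the partition.
\end{enumerate}
\end{lemma}

Part (b) is an interactive form of the distortion accumulation identity
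of~\cite{YGK17}.

\begin{proof}
For (a), apply \eqref{eq:ext} first to $U$ and then to $U'$:
\[
\E\bigl[\E[S_A\mid\Pi(U)]\,\E[S_{A'}\mid\Pi(U')]\bigr]
=\E\bigl[S_A\,\E[S_{A'}\mid\Pi(U')]\bigr]=\E[S_AS_{A'}]=0.
\]
For (b), every function of $\Pi(U)$ is external to each $U^k$. So
\eqref{eq:ext} gives $\E[Y_{U^k}\mid\Pi(U)]=\E[S_{U^k}\mid\Pi(U)]$. Hence
$Y_U$ is the orthogonal projection of $\sum_kY_{U^k}$ onto the functions of
$\Pi(U)$. The identity follows from Pythagoras' theorem and (a).
\end{proof}

\subsection{Upper Bound on the Layered Information Cost}

\begin{proof}[Proof of Lemma~\ref{lem:lic}]
Let $M_{i,a}=X_{[a+3^{i-1},\,a+2\cdot3^{i-1})}$. By the chain rule,
\[
\LIC_{i,a}=\I(B_a;M_{i,a})+\I(B_{a+3^i};M_{i,a}\mid B_a).
\]
For fixed $a$, the variables $M_{i,a}$ involve disjoint sets of layers. By
Fact~\ref{fact:info}(a), the first terms sum over $i$ to at most $\Ent(B_a)$.

For the second term, put $b=a+3^i$ and $b'=b-3^{i-1}$. Apply
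Claim~\ref{cl:markov} to $U=\{v:\dep(v)\ge b'\}$. It shows that $B_b$ is
independent of $(B_a,M_{i,a})$ given $B_{b'}$. Therefore
\[
\Ent(B_b\mid B_a,M_{i,a})\ge\Ent(B_b\mid B_a,M_{i,a},B_{b'})
=\Ent(B_b\mid B_{b'}),
\]
and so
\[
\I(B_b;M_{i,a}\mid B_a)\le
\Ent(B_b\mid B_{b-3^i})-\Ent(B_b\mid B_{b-3^{i-1}}).
\]
For fixed $b$, the sum over all $i\ge1$ with $b-3^i\ge1$ telescopes to at most
$\Ent(B_b)$.
\end{proof}

\section{Lower Bounds for Paths and One-Tape Machines}\label{sec:path}

In this section $G$ is the path $0,1,\dots,n-1$ with root $0$, and every
vertex holds one coin of weight $1$.

\begin{lemma}\label{lem:path}
Every labeling with a correlated output has $\LIC=\Omega(n\log n)$, for
sufficiently large $n$.
\end{lemma}

\begin{proof}
Fix $L=3^i$ with $3\le L\le\alpha^2n/8$. For $1\le a\le n-L$, let $T_a$ be the
sum of the signs in the middle third of the interval $[a,a+L)$, and let
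$Z_a=\E[T_a\mid B_a,B_{a+L}]$. By \eqref{eq:ext}, $\E[fT_a]=\E[fZ_a]$.

Intervals whose starting points are congruent modulo $L$ are disjoint, so the
corresponding $Z_a$ are orthogonal by Lemma~\ref{lem:orth}(a). For each
residue $s$, the Cauchy--Schwarz inequality and Fact~\ref{fact:info}(b) give
\begin{equation}\label{eq:bessel}
\Bigl(\sum_{a\equiv s}\E[fT_a]\Bigr)^2\le\sum_{a\equiv s}\|Z_a\|^2
\le\frac{2L}{3}\sum_{a\equiv s}\LIC_{i,a}.
\end{equation}
Every vertex in $[L,n-L)$ occurs in exactly $L/3$ of the sums $T_a$. Each of
the other $2L$ vertices occurs in at most $L/3$. Hence
$\|S/3-\frac1L\sum_aT_a\|\le\sqrt{2L}/3$, and
\[
\frac1L\sum_a\E[fT_a]\ge\frac{\alpha\sqrt n-\sqrt{2L}}3\ge\frac{\alpha\sqrt n}6 .
\]
Averaging \eqref{eq:bessel} over $s$ and using convexity, we get
$\sum_a\LIC_{i,a}\ge\alpha^2n/24$. There are
$\lfloor\log_3(\alpha^2n/8)\rfloor$ choices of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
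At the cost of fewer than $n$ bits, we may assume that the root is an
endpoint. By Fact~\ref{fact:corr}, fixing the randomness gives a correlated
output with probability at least $1/16$. In that case the expected
communication is $\Omega(n\log n)$, by Lemmas~\ref{lem:path}
and~\ref{lem:lic} and Fact~\ref{fact:protocol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tm}]
We may assume that the expected running time is finite. Give every tape cell
its own infinite random string, and let each step use fresh randomness from
the scanned cell. This does not change the distribution of the computation.
Fix the strings. Almost surely, the machine now halts on all $2^n$ inputs.

Identify the input cells with the vertices of the path, and assign the blank
parts of the tape to the two endpoints. Label each edge with the output and
with its crossing sequence, that is, the list of states in which the head
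crosses it. Suppose that two inputs have the same label on an edge. By the
crossing sequence argument~\cite{Hen65}, joining the left part of one to the
right part of the other preserves the computation on each side, and hence also
the common output. Doing this at the edges of $\partial U$, one at a time,
verifies Definition~\ref{def:label}.

If the machine has $q$ states and the crossing sequence on $e$ has length
$c_e$, then $\Ent(\Pi_e)\le1+(\E c_e+1)\log(q+1)$. The running time $T$ is at
least $\sum_ec_e$, so $\sum_a\Ent(B_a)=O(\E T+n)$. With probability at least
$1/16$ over the strings, the output is correlated. Lemmas~\ref{lem:path}
and~\ref{lem:lic} then give $\E T=\Omega(n\log n)$.
\end{proof}

\section{Lower Bound for General Networks}\label{sec:lower}

By Lemma~\ref{lem:scales}, the following is the lower bound of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
$\Rand_t(G)=\Omega(n+\Phi)$.
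\end{theorem}

We use the constants
\[
\beta=2^{-24}/3,\qquad\theta=\alpha^2\beta/2,\qquad\kappa=\alpha^2\theta^2/384,
\]
and an absolute constant $j_0$ that is sufficiently large in terms of them.
Call $j$ \emph{flat} if $j\ge j_0$, $a_j>0$ and $a_{j-1}\le4a_j$. If
$j\ge j_0$ is not flat, then $2^ja_j\le\frac12\cdot2^{j-1}a_{j-1}$, so these
indices contribute at most $\Phi/2$ to $\Phi$. Since $a_j\le8n$,
\begin{equation}\label{eq:flat}
\sum_{j\text{ flat}}2^ja_j\ge\Phi/2-2^{j_0+3}n .
\end{equation}

\subsection{Finding Separated Paths}

A path is \emph{descending} if each step decreases the depth by one.

\begin{lemma}\label{lem:strands}
For every flat $j$ there is a family $\Gamma_j$ of vertex-disjoint descending
paths such that:
\begin{enumerate}
\item $p_j/4\le|\Gamma_j|\le p_j$;
\item each path has $R_j/16$ vertices, all of depth at least $R_j/4$;
\item no component of a slab of height at most $R_{j-1}$ meets two of the
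paths.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_j$, $r=R_{j-1}$ and $p=p_j\ge2$. Let $Q$ be a largest $R$-separated
set and $Q'$ a largest $r$-separated set. Flatness gives $|Q'|\le4pR/r$. The
balls of radius $R/2$ around the points of $Q$ are disjoint. So at most $p/4$
of them contain more than $16R/r$ points of $Q'$, and at most one contains the
root. Keep the other points of $Q$, of which there are at least
$p-1-p/4\ge p/4$.

For each kept point $q$, let $\gamma_q$ consist of the first $R/16$ vertices
of a shortest path from $q$ to the root. These paths are disjoint, and the
first two properties hold.

Suppose that the third property fails. Then some path inside a slab of height
at most $r$ leads from a vertex $u\in\gamma_q$ to a vertex of another
$\gamma_{q'}$. Its endpoints are more than $7R/8$ apart. So for each integer
$0\le s\le R/8$ it contains a vertex $u_s$ with $d(u,u_s)=s$.

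Take $h=4r\ell$ for each integer $1\le\ell\le R/(64r)$. For each multiple $s$
of $3h$ in $[0,R/8]$, let $z_{h,s}$ be a vertex reached from $u_s$ by $h$
descending steps. This is possible because $\dep(u_s)\ge R/4-r\ge h$. Two of
these vertices with the same $h$ are at distance at least $3h-2h\ge4r$. Two
with different $h$ have depths that differ by at least $4r-r=3r$. Thus the
vertices $z_{h,s}$ are $2r$-separated.

Each $z_{h,s}$ is within distance $R/16+R/8+R/16=R/4$ of $q$, and within
distance $r$ of a point of $Q'$. These points of $Q'$ are distinct, and they
lie within distance $R/2$ of $q$. Their number is at least
\[
\sum_{1\le\ell\le R/(64r)}\frac{R}{96\,r\ell}\ \ge\ \frac{R}{96\,r}\ln\frac{R}{64\,r}.
\]
Since $R/r=2^{2^{j-1}}$ and $j\ge j_0$, this exceeds $16R/r$, which
contradicts the choice of $q$.
\end{proof}

\subsection{The Hard Distribution}\label{sec:dist}

Assume that some index is flat. For each flat $j$, let
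$\ell_j=|\Gamma_j|R_j/16$ be the number of vertices on the paths of
$\Gamma_j$. Then $a_j/64\le\ell_j\le a_j/16\le n/2$.

Cut each path of $\Gamma_j$ into \emph{segments} of $\rho8^j$ vertices. This
number divides $R_j/16$. Every segment gets one coin of \emph{class $j$},
located at its first vertex. A vertex of the segment is \emph{active} for this
coin if its depth is an odd multiple of $\rho2^j$. There are exactly $4^j/2$
such vertices, and this is the weight of the coin. No vertex is active for two
coins, because its depth determines the class and segments of the same class
are disjoint. The total variance is
\begin{equation}\label{eq:W}
W=\sum_{j\text{ flat}}\frac{\ell_j}{\rho8^j}\cdot\frac{16^j}4
=\frac1{4\rho}\sum_{j\text{ flat}}2^j\ell_j .
\end{equation}

The total number $M$ of active vertices is even, and
$M=\sum_j\ell_j/(\rho2^{j+1})\le n/(2\rho)\le t/16$. A vertex that is active
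for $\sigma$ receives the bit $(1+\xi_\sigma)/2$. Among the other vertices, a
fixed set of $t-M/2$ receive $1$ and the rest receive $0$. There is room for
this, since $t+M/2\le n$. The resulting input has $t+S/2$ ones. Therefore
\begin{equation}\label{eq:sign}
\Thr_t(x)=1\quad\Longleftrightarrow\quad S\ge0 .
\end{equation}

\begin{lemma}\label{lem:core}
For these coins, every labeling with a correlated output has
$\LIC\ge\kappa\rho W/4$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a protocol for $\Thr_t$ with error $1/3$ and cost $\mathcal C$.

We begin with the standard linear bound. Fix the randomness and a vertex
$v\ne o$. By prefix-freeness (Fact~\ref{fact:protocol}), either $v$
communicates on every input, or it never does and the output is independent of
$x_v$. Some two inputs differ only at $v$ and have different values of
$\Thr_t$. So the second case has probability at most $2/3$. Summing over $v$
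gives $\mathcal C\ge(n-1)/6$. If no index is flat, then $\Phi=O(n)$ by
\eqref{eq:flat}, and we are done.

Otherwise, define a protocol whose inputs are the coins. It first passes each
sign along its segment, on a fixed schedule. Every vertex now knows its bit,
and the vertices run the given protocol. By \eqref{eq:W} and the choice of
$j_0$, the first phase costs at most
\[
\sum_{j\text{ flat}}\ell_j\le2^{2-j_0}\rho W\le\kappa\rho W/256 .
\]
By \eqref{eq:sign} and Fact~\ref{fact:corr}, fixing the randomness gives a
correlated output with probability at least $1/16$. In that case the expected
communication is at least $\kappa\rho W/8$, by Lemmas~\ref{lem:core}
and~\ref{lem:lic} and Fact~\ref{fact:protocol}. Hence
\[
\mathcal C\ge\frac{\kappa\rho W}{128}-\frac{\kappa\rho W}{256}
\ge2^{-16}\kappa\sum_{j\text{ flat}}2^ja_j .
\]
Together with \eqref{eq:flat} and $\mathcal C\ge(n-1)/6$, this gives
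$n+\Phi=O(\mathcal C)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}

For flat $j$, let
\[
\cL_j=\{i:R_{j-2}\le3^i<R_{j-1}\},\qquad m_j=|\cL_j|\ge2^{j-3}.
\]
These sets are disjoint. Choose $K$ so that all of them lie in
$\{1,\dots,K\}$.

Pick a uniform shift $s\in\{0,\dots,3^K-1\}$. For $0\le i\le K$, the
\emph{level-$i$ slabs} are the sets $\{v:a\le\dep(v)<a+3^i\}$ with
$a\equiv s\pmod{3^i}$. Their components are the \emph{level-$i$ cells}. For
$i\ge1$, the level-$(i-1)$ slabs divide a level-$i$ cell $U$ into three
\emph{parts} $U^1,U^2,U^3$, in order of depth. Each part is a union of
level-$(i-1)$ cells, and may be empty. Let $\Delta(U)$ be the loss of this
partition, and put
\[
\iota(U)=\I\bigl(\Pi(U);\xi_{U^2}\bigr).
\]

Independently of $s$, pick a coin $\sigma$ with probability $w_\sigma^2/W$.
Let $j(\sigma)$ be its class, and let $U_i$ be the level-$i$ cell containing
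it. The quantities $\|Y_U\|$, $\Delta(U)$ and $\iota(U)$ are already averaged
over the signs, so the only randomness in the next claim is that of $s$ and
$\sigma$.

\begin{claim}\label{cl:useful}
$\displaystyle\E_{s,\sigma}\Bigl[\frac1{m_{j(\sigma)}}
\sum_{i\in\cL_{j(\sigma)}}\iota(U_i)\Bigr]\ge\kappa$.
\end{claim}

\begin{proof}
For fixed $s$, reveal in order the sets that contain $\sigma$: first $V$, then
$U_K$, then a part of $U_K$, then $U_{K-1}$, and so on down to $U_0$. Each
step partitions the current set $U$ and moves to a member $U'$ of the
partition with probability $W_{U'}/W_U$. Define
\[
\varphi(U)=\|Y_U\|^2/W_U\in[0,1].
\]
By Lemma~\ref{lem:orth}(b), the conditional expected change of $\varphi$ in a
step equals the loss of the partition divided by $W_U$. So $\varphi$ is a
submartingale along this sequence. Its initial value satisfies
\[
\varphi(V)=\|\E[S\mid f]\|^2/W\ge\E[fS]^2/W\ge\alpha^2 .
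\]

Put $\delta_i=\Delta(U_i)/W_{U_i}$. Call level $i$ \emph{central} if $\sigma$
lies in $U_i^2$. Call it \emph{light} if the part $U'$ of $U_i$ containing
$\sigma$ has $W_{U'}<\beta W_{U_i}$. Consider four events.
\begin{enumerate}
\item \emph{The value of $\varphi$ never falls below $\alpha^2/2$.} Stop the
submartingale when it first does so. The stopped value has expectation at
least $\alpha^2$ and is at most $1$. So this event has probability at least
$\alpha^2/2$.
\item \emph{$\sum_{i=1}^K\delta_i\le8/\alpha^2$.} The expected total increase
of $\varphi$ is at most $1$, so $\E\sum_i\delta_i\le1$. This event fails with
probability at most $\alpha^2/8$.
\item \emph{For every flat $j$, at least $m_j/4$ levels in $\cL_j$ are
central.} Given the location $v$ of $\sigma$, the ternary digits of
$(\dep(v)-s)\bmod3^K$ are independent and uniform. Level $i$ is central
exactly when the coefficient of $3^{i-1}$ is $1$. By Hoeffding's inequality,
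the condition fails for $j$ with probability at most $e^{-m_j/72}$.
\item \emph{For every flat $j$, at most $m_j/12$ levels in $\cL_j$ are light.}
Given the sequence up to $U_i$, level $i$ is light with probability at most
$3\beta$. A union bound over sets of levels shows that the condition fails for
$j$ with probability at most $2^{m_j}(3\beta)^{m_j/12}=2^{-m_j}$.
\end{enumerate}
Since $m_j\ge2^{j-3}$ and $j_0$ is large, the last two events fail with total
probability at most $\alpha^2/8$. All four therefore hold with probability at
least $\alpha^2/4$. Assume that they do, and let $j=j(\sigma)$.

At most $32/(\alpha^2\theta)\le m_j/12$ levels have $\delta_i>\theta/4$. So at
least $m_j/12$ levels $i\in\cL_j$ are central, are not light, and have
$\delta_i\le\theta/4$. Fix such a level and write $U=U_i$. Then
\[
\|Y_{U^2}\|^2\ge\frac{\alpha^2}2\,W_{U^2}\ge\theta W_U,
\qquad
\Delta(U)\le\frac{\theta W_U}4\le\frac{\|Y_{U^2}\|^2}4 .
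\]
The variable $Y_U$ is external to $U^2$. By \eqref{eq:ext} and
Lemma~\ref{lem:orth},
\begin{align*}
\E[S_{U^2}Y_U]=\E[Y_{U^2}Y_U]
&=\|Y_{U^2}\|^2-\E\bigl[Y_{U^2}(Y_{U^1}+Y_{U^2}+Y_{U^3}-Y_U)\bigr]\\
&\ge\|Y_{U^2}\|^2-\|Y_{U^2}\|\sqrt{\Delta(U)}\ \ge\ \theta W_U/2 .
\end{align*}
As $Y_U$ is a function of $\Pi(U)$ with $\|Y_U\|^2\le W_U$, the
Cauchy--Schwarz inequality gives
$\|\E[S_{U^2}\mid\Pi(U)]\|^2\ge\theta^2W_U/4$. By Fact~\ref{fact:info}(b),
$\iota(U)\ge\theta^2/8$. The expectation in the claim is thus at least
$\frac{\alpha^2}4\cdot\frac1{12}\cdot\frac{\theta^2}8=\kappa$.
\end{proof}

It remains to turn this average over coins into a sum over slabs. Let
$W_U^{(j)}$ be the sum of the squared weights of the class-$j$ coins in $U$.
Claim~\ref{cl:useful} says that
\begin{equation}\label{eq:avg}
\kappa W\le\E_s\sum_{j\text{ flat}}\ \sum_{i\in\cL_j}\
\sum_{\text{level-}i\text{ cells }U}\frac{W_U^{(j)}}{m_j}\,\iota(U).
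\end{equation}
Let $i\in\cL_j$, and let $U$ be a level-$i$ cell with $W_U^{(j)}>0$. By
Lemma~\ref{lem:strands}, $U$ meets only one path of $\Gamma_j$, and its slab
starts at a depth $a\ge R_j/4-3^i\ge1$. The class-$j$ coins on that path are
spaced $\rho8^j$ layers apart, and $\rho8^j\le R_{j-2}\le3^i$. Hence
\[
W_U^{(j)}\le\frac{2\cdot3^i}{\rho8^j}\cdot\frac{16^j}4
=\frac{3^i\,2^j}{2\rho}\le\frac{4\cdot3^i\,m_j}{\rho}.
\]

Now consider a level-$i$ slab starting at $a\ge1$. It does not contain the
root, and an edge that leaves one of its cells also leaves the slab. So
$(B_a,B_{a+3^i})$ determines $\Pi(U)$ for each of its cells $U$. The sets
$U^2$ partition the middle third of the slab. By Fact~\ref{fact:info}(a),
\[
\sum_{U}\iota(U)\le\sum_U\I(B_a,B_{a+3^i};\xi_{U^2})\le\LIC_{i,a}.
\]
Each $a$ starts a level-$i$ slab with probability $3^{-i}$, and each $i$
belongs to at most one $\cL_j$. Substituting into \eqref{eq:avg},
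\[
\kappa W\le\frac4\rho\sum_{i\ge1}\sum_{a\ge1}\LIC_{i,a}=\frac4\rho\,\LIC .
\]
This proves Lemma~\ref{lem:core}.\qed

\section{Upper Bound for General Networks}\label{sec:upper}

By Lemma~\ref{lem:scales}, the next theorem completes the proof of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
$\Det_t(G)=O(n+\Phi)$.
\end{theorem}

\subsection{The Spanning Tree}

For a tree $T$ rooted at $o$, let $T_v$ be the vertex set of the subtree of
$v$. For $y:V\to\mathbb R_{\ge0}$, write $y(U)=\sum_{v\in U}y(v)$. The
following construction uses ideas familiar from shallow-light
trees~\cite{KRY95} and from trees for concave aggregation costs~\cite{GP10}.

\begin{lemma}\label{lem:tree}
There is a spanning tree $T$ such that every $y:V\to\mathbb R_{\ge0}$ with
$y(V)\le4t$ satisfies $\sum_{v\ne o}\log(1+y(T_v))=O(n+\Phi)$.
\end{lemma}

\begin{proof}
Let $J$ be the least index with $p_J=0$, so that $G$ has diameter at most
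$R_J$. We construct sets
$\{o\}=A_J\subseteq A_{J-1}\subseteq\dots\subseteq A_0\subseteq A_{-1}=V$ such
that, for $j\ge0$, every vertex is within distance $R_j$ of $A_j$.

Given $A_{j+1}$ with $j\ge0$, take a largest $R_j$-separated set $Q$. For each
$q\in Q$, choose a walk as follows. If $d(q,A_{j+1})\le2R_j$, follow a
shortest path to $A_{j+1}$. Otherwise, follow such a path for $2R_j$ steps,
and then go to a point $q'\in Q$ in at most $R_j$ further steps. In this case
$d(q',A_{j+1})\le d(q,A_{j+1})-R_j$. Let $A_j$ be the union of $A_{j+1}$ and
these walks. Then $V_j:=A_j\setminus A_{j+1}$ has at most
$(3R_j+1)p_j\le4a_j$ vertices.

By induction on $d(q,A_{j+1})$, each $q\in Q$ reaches $A_{j+1}$ inside $A_j$
in at most $3d(q,A_{j+1})\le3R_{j+1}$ steps. So every vertex of $A_j$ does so
in at most $6R_{j+1}$ steps. The last statement also holds for $j=-1$, where
we put $V_{-1}=V\setminus A_0$.

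Form $T$ by attaching each $V_j$ to $A_{j+1}$ through a shortest-path forest
of the subgraph induced by $A_j$. Every path to the root in $T$ has at most
$6R_{j+1}$ vertices in $V_j$. Hence
\[
\sum_{v\in V_j}y(T_v)\le24\,tR_{j+1}\le216\,n\,2^{2^{j+1}} .
\]
For $z\ge0$ and $b\ge1$, we have $\log(1+z)\le\log b+2z/b$. Taking
$b=2^{2^{j+2}}$ gives
\[
\sum_{v\in V_j}\log(1+y(T_v))\le2^{j+2}|V_j|+432\,n\,2^{-2^{j+1}} .
\]
Sum over $j\ge-1$, using $|V_{-1}|\le n$ and $|V_j|\le4a_j$ for $j\ge0$.
\end{proof}

\subsection{The Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A token makes a depth-first tour of the tree $T$ from Lemma~\ref{lem:tree}. It
visits the children of each vertex in non-increasing order of subtree size. It
carries a flag, which is initially down.
\begin{enumerate}
\item Each vertex keeps a partial sum, initially $0$. It adds each count
reported by a child, and adds its own bit after the last child.
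\item If a partial sum reaches $t$, the vertex raises the flag. The token then
finishes the tour carrying only the flag.
\item If the token returns from $v$ to its parent with the flag down, then $v$
reports its sum $c_v<t$. It uses a prefix-free code of length
$O(1+\log(1+c_v))$.
\item The root accepts if and only if the flag has been raised.
\end{enumerate}
The protocol is correct. Each move of the token has a time slot fixed in
advance, and messages are self-delimiting, so bits are sent exactly when they
are expected. The flags cost $O(n)$ bits.

Let $z$ be the vertex that raises the flag, or the root if none does. For $u$
on the path from $o$ to $z$, let $F(u)$ be the union of the subtrees of those
children of $u$ that reported a count. These sets are disjoint, and they
contain all vertices that reported. Each contains fewer than $2t$ ones.

Let $u_0,\dots,u_m$ be the vertices of this path with $F(u)\ne\emptyset$, in
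order from the root. For $i<m$, the path leaves $u_i$ through a child that was
not visited first. Hence $|T_{u_{i+1}}|\le|T_{u_i}|/2$, and so
$|F(u_i)|\le n2^{-i}$ for all $i$.

Put $y(v)=2^{-i}x_v$ for $v\in F(u_i)$, and $y(v)=0$ elsewhere. Then
$y(V)\le4t$, and $c_v=2^iy(T_v)$ for $v\in F(u_i)$. By Lemma~\ref{lem:tree},
\[
\sum_{v\text{ reporting}}\log(1+c_v)
\le\sum_{i\ge0}i\,n2^{-i}+\sum_{v\ne o}\log(1+y(T_v))=O(n+\Phi).\qedhere
\]
\end{proof}

\appendix

\section{Omitted Proofs in Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:protocol}]
Suppose that $x$ and $x'$ produce the same communication on $\partial U$ in
the first $\tau$ rounds. By induction on the round, on the hybrid input $x''$
the vertices in $U$ behave as on $x$ during these rounds, and the others
behave as on $x'$. This gives the labeling property. It also shows that the
inputs with a given history on $\partial U$ up to round $\tau$ form a product
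set.

On this product set, consider whether a given edge of $\partial U$ carries a
bit in a given direction in round $\tau+1$. The sender knows the answer, so it
depends only on the inputs of the sender's side. The receiver knows it too, so
it depends only on the inputs of the other side. It is therefore constant.

List the bits crossing $\partial U$ by round, using a fixed order of the
directed edges within each round. If two inputs have different labels on
$\partial U$, then in the first round where they differ they use the same
directed edges. So their lists disagree at a position that both contain. This
proves prefix-freeness. Entropy is at most the expected length of a
prefix-free encoding, and the cuts defining the $B_a$ are edge-disjoint, which
gives the last statement.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:corr}]
Since $\E S^2=W$ and $\E S^4\le3W^2$, H\"older's inequality gives
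$\E|S|\ge\sqrt{W/3}$. Under the first hypothesis,
$\E[f_\omega S]\ge\E|S|/3$. Under the second, the Cauchy--Schwarz inequality
gives $\E[f_\omega S]\ge\E|S|-2\sqrt{W/20}$. Both bounds are at least
$\sqrt W/8$. For each fixed $\omega$, the expectation is at most $\sqrt W$. So
it is at least $\sqrt W/16$ with probability at least $1/16$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:info}]
By independence, $\I(Z;X_k)\le\I(Z;X_k\mid X_1,\dots,X_{k-1})$. The chain rule
then gives (a). For (b), let $\nu$ be the law of $\xi_U$ given a value of $Z$,
and let $D$ be its divergence from the uniform law, in nats. The variational
inequality for divergence gives, for every real $\lambda$,
\[
\lambda\,\E_\nu S_U\le D+\ln\E e^{\lambda S_U}\le D+\lambda^2W_U/2 .
\]
Hence $(\E_\nu S_U)^2\le2W_UD$. The average of $D$ over $Z$ is
$\I(Z;\xi_U)\ln2\le\I(Z;\xi_U)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
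For an integer $r\ge0$, let $N(r)\le P(r)$ be the least number of balls of
radius $r$ that cover $G$. Since $\rad_k(G)>r$ exactly when $k<N(r)$,
\begin{equation}\label{eq:cover}
\sum_{k=1}^t\rad_k(G)=\sum_{r\ge0}\min\{t,N(r)-1\}.
\end{equation}
We claim that, for integers $R$ and $r$,
\begin{equation}\label{eq:mono}
P(R)\ge2\ \text{ and }\ 0\le r\le R/4\quad\Longrightarrow\quad
R\,P(R)\le8(r+1)N(r).
\end{equation}
From each point of a largest $R$-separated set, follow a shortest path towards
another point of the set. Mark the vertices at positions
$0,2r+1,2(2r+1),\dots$ up to $R/4$. The marked vertices are $2r$-separated, so
a ball of radius $r$ contains at most one of them. Each path has at least
$R/(8(r+1))$ marks, which proves \eqref{eq:mono}.

Taking $r=0$ gives $R\,P(R)\le8n$ whenever $P(R)\ge2$. Thus $a_j\le8n$, and
$N(r)\le t$ for $r\ge\rho$.

Next let $j\ge3$ and $a_j>0$. For $R_{j-1}\le r\le R_j/4$ we have
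$2\le N(r)\le t$. By \eqref{eq:mono}, the corresponding term of
\eqref{eq:cover} is at least $N(r)/2\ge a_j/(16(r+1))$. These terms sum to at
least
\[
\frac{a_j}{16}\ln\frac{R_j}{8R_{j-1}}=\Omega(2^ja_j).
\]
The ranges for different $j$ are disjoint, and the indices $j\le2$ contribute
$O(n)$ to $\Phi$. Hence $n+\Phi=O(\Lambda_t(G))$.

Conversely, the terms of \eqref{eq:cover} with $r<R_0$ sum to at most
$tR_0\le18n$. Suppose that $R_j\le r<R_{j+1}$ and $N(r)\ge2$, so that
$P(R_j)\ge P(r)\ge2$. If $r\le4R_j$, then $N(r)\le p_j\le4a_j/r$. Otherwise,
\eqref{eq:mono} gives
\[
r\,N(r)\le r\,P(r)\le8(R_j+1)N(R_j)\le16a_j .
\]
So the terms with $R_j\le r<R_{j+1}$ sum to $O(2^ja_j)$, and
$\Lambda_t(G)=O(n+\Phi)$.
\end{proof}

\end{document}
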